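\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lthm}{Theorem}
\renewcommand{\thelthm}{\Alph{lthm}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\hE}{\widehat{E}}
\newcommand{\Sss}{\Sigma_{\mathrm{ss}}}
\newcommand{\dss}{d_{\mathrm{ss}}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Res}{Res}
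\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{N}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\corank}{corank}
\DeclareMathOperator{\ord}{ord}
\DeclareFontFamily{U}{wncy}{}
\DeclareFontShape{U}{wncy}{m}{n}{<->wncyr10}{}
\DeclareSymbolFont{mcy}{U}{wncy}{m}{n}
\DeclareMathSymbol{\Sha}{\mathord}{mcy}{"58}

\begin{document}

\title[Tate--Shafarevich groups over non-commutative pro-$p$ extensions]
{Tate--Shafarevich groups of elliptic curves with supersingular primes over non-commutative pro-$p$ extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E$ be an elliptic curve over a number field $F$, with good reduction above an odd prime $p$ and with at least one supersingular prime above $p$. Under a local irreducibility condition and a $\mu=0$ condition over the cyclotomic $\Zp$-extension of $F$, we show that Kurihara's growth law for Tate--Shafarevich groups persists over $p$-extensions of $F$, uniformly in the extension and with no restriction on wild ramification. In particular, every finitely ramified pro-$p$ $p$-adic Lie extension of $F$ containing the cyclotomic $\Zp$-extension has layers, of bounded degree over the usual ones, along which the $p$-rank of the Tate--Shafarevich group grows linearly with the degree. For a curve over $\QQ$ and a multiquadratic field $F$, the hypotheses hold at all but finitely many supersingular primes.
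\end{abstract}

\subjclass[2020]{11R23 (primary); 11G05, 11S15 (secondary)}
\keywords{Non-commutative Iwasawa theory, elliptic curves, supersingular primes, Tate--Shafarevich groups, Mordell--Weil ranks}

\maketitle

\section{Introduction}

Fix an odd prime $p$, a number field $F$ and an elliptic curve $E/F$. Let $F_\infty=\bigcup_n F_n$ be the cyclotomic $\Zp$-extension of $F$, where $[F_n:F]=p^n$. We write $\Sss$ for the set of primes of $F$ above $p$ at which $E$ is supersingular, and we put $\dss=\sum_{v\in\Sss}[F_v:\Qp]$. Two hypotheses are in force everywhere in this article:
\begin{itemize}
\item[(H1)] Every prime of $F$ above $p$ is a prime of good reduction for $E$ and is totally ramified in $F_\infty$.
\item[(H2)] We have $\Sss\neq\emptyset$, and $E[p]$ is an irreducible $G_{F_v}$-module for each $v\in\Sss$.
\end{itemize}
The irreducibility in (H2) is automatic if $F_v/\Qp$ is unramified, and also if $E$ is defined over $\QQ$, is supersingular at $p$, and $F=\QQ(\mu_p)$ (see \cite[\S1.11]{Serre72}). A third hypothesis (H3), which involves only the extension $F_\infty/F$, is stated in \S\ref{S:twists}. It holds whenever the plus and minus Selmer groups of $E$ over $F_\infty$ are cotorsion with $\mu$-invariant zero.

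The growth of $\Sha(E/F_n)$ has been studied extensively. When $F=\QQ$ and the $\mu$-invariants vanish, the exponent of $p$ in its order (assumed finite) is $p^{n+1}/(p^2-1)+O(n)$, by work of Kurihara \cite{Kur}, Perrin-Riou \cite{PR}, Kobayashi \cite{Kob} and Sprung \cite{Spr}. Formulas over other base fields are given in \cite{IP} and, for mixed reduction, in \cite{LL}.

Now replace $F_\infty$ by a pro-$p$ $p$-adic Lie extension of dimension $d$ containing it, whose $n$-th layer has degree $\asymp p^{dn}$. For ordinary curves with $\mu=0$, the $p$-Selmer group of the $n$-th layer has dimension $O(p^{(d-1)n})$ (see \cite{CH,Har,HL}). For supersingular curves the Selmer groups are much larger, and the question is whether Kurihara's phenomenon survives, that is, whether the Tate--Shafarevich groups grow in proportion to the degree. Mordell--Weil ranks over certain $\Zp^2$-extensions are bounded in \cite{LS,HL}, signed Selmer groups over $p$-adic Lie extensions are defined in \cite{LZ}, and growth caused by a $p$-isogeny is studied in \cite{DD}. We are not aware of a published answer for a general non-commutative extension. The difficulty is that its layers can be arbitrarily wildly ramified at the supersingular primes, where the explicit systems of local points behind the cyclotomic results are not available.

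We treat all $p$-extensions at once. Fix a finite set $\Sigma$ of places of $F$ containing those above $p$ and $\infty$ and those of bad reduction. Let $m_0\geq1$ be the integer defined in \S\ref{S:ram}. It depends only on $F$ and $p$, and can be taken to be $1$ if $p$ is unramified in $F$. A finite Galois $p$-extension $L/F$ unramified outside $\Sigma$ is called \emph{balanced of level $m$}, where $m\geq m_0$, if
\begin{itemize}
\item $L$ contains $F_m$, and
\item for each $v\mid p$, every upper ramification group $G_{F_v}^t$ that acts trivially on $F_m$ acts trivially on $L$.
\end{itemize}
If $L'/F$ is any finite Galois $p$-extension unramified outside $\Sigma$, then $L'F_m$ is balanced of level $m$ for all large $m$. For a balanced $L$ of level $m$ we put $L_k=LF_{m+k}$. This field has degree $p^k$ over $L$.

We first show that ranks are small compared with $[L_k:F]=p^k[L:F]$.

\begin{lthm}\label{thm:A}
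Assume \textup{(H1)--(H3)}. There is a constant $C$, depending only on $E$, $F$, $p$ and $\Sigma$, such that for every balanced $L$ and every $k\geq1$,
\[
\rank_\ZZ E(L_k)\leq\corank_{\Zp}\Sel_{p^\infty}(E/L_k)\leq Ck^2[L:F].
\]
\end{lthm}

For a finite abelian $p$-group $A$, put $\ell(A)=\log_p|A|$. Our main result describes the Tate--Shafarevich groups, which are not assumed to be finite.

\begin{lthm}\label{thm:B}
Assume \textup{(H1)--(H3)}. There is a constant $C$, depending only on $E$, $F$, $p$ and $\Sigma$, such that for every balanced $L$ and all integers $1\leq j\leq k$,
\[
\left|\,\ell\big(\Sha(E/L_k)[p^j]\big)-\frac{p-p^{1-j}}{p^2-1}\,\dss\,[L_k:F]\,\right|\leq Ck^3[L:F].
\]
The same estimate holds for the quotient of $\Sha(E/L_k)[p^\infty]$ by its maximal divisible subgroup. In particular, the exponent of $p$ in the order of that quotient is at least $\frac{p}{p^2-1}\dss[L_k:F]-Ck^3[L:F]$.
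\end{lthm}

Since $C$ does not depend on $L$, we may fix $k$ and let $L$ run through a non-commutative tower. This gives the following answer to the question above.

\begin{lthm}\label{thm:C}
Assume \textup{(H1)--(H3)}. Let $\cF/F$ be a Galois extension, unramified outside $\Sigma$ and containing $F_\infty$, whose Galois group $G$ is a pro-$p$ $p$-adic Lie group. Let $\cF_n$ be the fixed field of the closed subgroup $G^{p^n}$ generated by the $p^n$-th powers. For every $\varepsilon>0$ there is an integer $r_0$ such that, for all $r\geq r_0$ and all $n\geq0$, the field $M=\cF_nF_{n+r}$ satisfies
\[
\frac{\rank_\ZZ E(M)}{[M:F]}\leq\varepsilon
\qquad\text{and}\qquad
\left|\frac{\dim_{\Fp}\Sha(E/M)[p]}{[M:F]}-\frac{\dss}{p+1}\right|\leq\varepsilon .
\]
In particular, for each fixed large $r$ we have $\dim_{\Fp}\Sha(E/\cF_nF_{n+r})[p]\asymp p^{n\dim G}$ as $n\to\infty$.
\end{lthm}

The field $\cF_nF_{n+r}$ has degree at most $p^r$ over $\cF_n$. If $G$ is uniform, every element of $G^{p^n}$ is a $p^n$-th power, so $\Gal(\cF/\cF_nF_{n+r})=\Gal(\cF/F_r)^{p^n}$. The fields in Theorem~\ref{thm:C} are then the usual layers of $\cF$ over the base field $F_r$.

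A recent theorem of Geng and Zhai \cite{GZ} removes the hypotheses in the following situation.

\begin{lthm}\label{thm:D}
Let $E$ be an elliptic curve over $\QQ$, and let $F$ be $\QQ$ or a compositum of finitely many quadratic fields. For all but finitely many primes $p$ of good supersingular reduction for $E$, the conclusions of Theorems~\ref{thm:A}, \ref{thm:B} and \ref{thm:C} hold for every choice of $\Sigma$.
\end{lthm}

\begin{remark}
The integer $r_0$ in Theorem~\ref{thm:C} depends on $\varepsilon$. Thus we do not prove that $\rank_\ZZ E(\cF_n)=o([\cF_n:F])$, and we make no claim about $\Sha(E/\cF_n)$ without the base change. On the other hand, Theorems~\ref{thm:A} and \ref{thm:B} need no analytic structure. They apply, for example, to a cofinal family of subfields of the maximal pro-$p$ extension of $F$ unramified outside $\Sigma$.
\end{remark}

The article is organized as follows. In \S\ref{S:twists} we introduce the twists $E_n$ of $E$ by the characters of $\Gal(F_\infty/F)$, state (H3), and compare it with the plus and minus Selmer groups. In \S\ref{S:step} we estimate the growth of Selmer groups in a single cyclic extension of degree $p$. The main term is a sum of local terms, and the error is governed by the Selmer group of a twist. In \S\ref{S:local} we compute the local terms and prove the key estimate, Proposition~\ref{prop:control}. It says that the norm map on the local points of $E_n$ has small cokernel in every $p$-extension that is less ramified than $F_n$, whatever its degree. In \S\ref{S:proofs} we use this to carry (H3) from $F$ to $L$, and we deduce the four theorems.

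\subsection{Notation}

Let $\Gamma=\Gal(F_\infty/F)$ and $\Gamma_n=\Gal(F_\infty/F_n)$. We fix a topological generator $\gamma$ of $\Gamma$ and put $X=\gamma-1$ and $\omega_n=\gamma^{p^n}-1$. Euler's function is denoted by $\phi$, and $\ord_p$ is the valuation on $\overline{\QQ}_p$ with $\ord_p(p)=1$. Dimensions of groups are taken over $\Fp$. \emph{The constants implied by $O(\cdot)$ depend only on $E$, $F$, $p$ and $\Sigma$.}

For an abelian variety $B$ over a number field $M$ and an isogeny $\psi:B\to B$, we write
\[
\Sel_\psi(B/M)=\ker\Big(H^1(M,B[\psi])\to\prod_wH^1(M_w,B)\Big).
\]
If $B(M)[p]=0$, then $\Sel_{p^j}(B/M)=\Sel_{p^\infty}(B/M)[p^j]$. As $p$ is odd, archimedean places play no role.

For a finite Galois extension $K'/K$ of non-archimedean local fields of characteristic zero and an abelian variety $B/K$ with dual $B^t$, we put
\[
D(B,K'/K)=\ker\big(H^1(K,B)\to H^1(K',B)\big)=H^1(\Gal(K'/K),B(K')).
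\]
Tate's local duality identifies $H^1(K,B)$ with the Pontryagin dual of $B^t(K)$, and restriction with the dual of the norm \cite[I, Corollary~3.4]{Mil}. Hence
\begin{equation}\label{eq:duality}
D(B,K'/K)\ \text{ is dual to }\ B^t(K)/\Nm_{K'/K}B^t(K').
\end{equation}
This group vanishes if $B$ has good reduction and $K'/K$ is unramified \cite[I, Proposition~3.8]{Mil}.

\section{Twisted Selmer groups}\label{S:twists}

\subsection{Cyclotomic twists}

For $n\geq0$, let $R_n=\Res_{F_n/F}E$, so that $R_n(K)=E(K\otimes_FF_n)$ for every field $K\supset F$. The group $\Gamma/\Gamma_n$ acts on $R_n$ by automorphisms defined over $F$. For $n\geq1$, let $E_n$ be the kernel of the norm map $R_n\to R_{n-1}$. These are among the twists studied in \cite{MRS}.

Over $\overline F$ we have $R_n\cong E\otimes\ZZ[\Gamma/\Gamma_n]$, and $E_n$ corresponds to the ideal generated by $\omega_{n-1}$. Therefore $E_n$ is an abelian variety of dimension $\phi(p^n)$ with good reduction outside $\Sigma$, and $\ZZ[\zeta_{p^n}]$ acts on it with $\zeta_{p^n}$ acting as $\gamma$. Moreover, $\omega_{n-1}$ defines a map $R_n\to E_n$ that induces an isomorphism $R_n/R_{n-1}\cong E_n$. Dualizing the sequence $0\to E_n\to R_n\to R_{n-1}\to0$ gives $E_n^t\cong R_n/R_{n-1}$. Consequently,
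\begin{equation}\label{eq:selfdual}
E_n^t\cong E_n .
\end{equation}

\begin{lemma}\label{lem:torsion}
Let $K$ be a finite Galois $p$-extension of $F$, or of $F_v$ for some $v\in\Sss$. Then $E(K)[p]=0$.
\end{lemma}

\begin{proof}
A $p$-group acting on a non-zero $\Fp$-vector space has a non-zero fixed vector. By (H2), we have $E(F_v)[p]=0$ for $v\in\Sss$, and hence also $E(F)[p]=0$.
\end{proof}

\begin{lemma}\label{lem:index}
Let $K$ be a finite extension of $\QQ_q$ for some prime $q$. Let $B/K$ be an abelian variety of dimension $\phi(p^n)$ with an action of $\ZZ[\zeta_{p^n}]$, and put $\pi=\zeta_{p^n}-1$. If $I\subset B(K)$ is a $\ZZ[\zeta_{p^n}]$-submodule of finite index and $\alpha\geq0$, then
\[
\ell(I/\pi^\alpha I)-\ell(I[\pi^\alpha])=
\begin{cases}\alpha[K:\Qp]&\text{if }q=p,\\0&\text{if }q\neq p.\end{cases}
\]
\end{lemma}

\begin{proof}
The left-hand side does not change when $I$ is replaced by a submodule of finite index. Using the logarithm, we may therefore take $I$ to be a lattice in the Lie algebra of $B$. If $q\neq p$, then $\pi$ is invertible on $I$, since it divides $p$. If $q=p$, then $I$ is free of rank $[K:\Qp]$ over the discrete valuation ring $\Zp[\zeta_{p^n}]$, whose residue field is $\Fp$.
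\end{proof}

\subsection{The hypothesis on $\mu$-invariants}

We can now state our last hypothesis.
\begin{itemize}
\item[(H3)] The dimension of $\Sel_p(E_n/F)$ is bounded independently of $n$.
\end{itemize}

To relate it to familiar objects, we recall the groups of Kobayashi \cite{Kob} (see \cite{KO} for mixed reduction). For $v\in\Sss$, let $E^+(F_{n,v})$ be the group of $P\in E(F_{n,v})$ such that $\Nm_{F_{n,v}/F_{i+1,v}}P\in E(F_{i,v})$ for all even $i$ with $0\leq i<n$. Define $E^-(F_{n,v})$ in the same way with $i$ odd. Let $\Sel^\pm(E/F_n)$ consist of the classes in $\Sel_{p^\infty}(E/F_n)$ whose localization at each $v\in\Sss$ comes from $E^\pm(F_{n,v})\otimes\Qp/\Zp$, and let $\Sel^\pm(E/F_\infty)$ be the direct limit. The group $\Sel^\pm(E/F_\infty)[p]$ is finite exactly when $\Sel^\pm(E/F_\infty)$ is $\Zp[[\Gamma]]$-cotorsion with $\mu$-invariant zero.

\begin{proposition}\label{prop:signed}
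If $\Sel^+(E/F_\infty)[p]$ and $\Sel^-(E/F_\infty)[p]$ are finite, then \textup{(H3)} holds.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:torsion}, $R_{n-1}(F)[p]=0$ and $E(F_\infty)[p]=0$. Hence the inclusion $E_n\subset R_n$, Shapiro's lemma and restriction give injections
\[
\Sel_p(E_n/F)\hookrightarrow\Sel_p(E/F_n)\hookrightarrow H^1(F_\infty,E[p^\infty])[p].
\]
At $v\in\Sss$, a class in the image of the first map is the Kummer class of a point $P\in E(F_{n,v})$ whose norm to $F_{n-1,v}$ is zero. If $i<n$ and $i\equiv n\pmod 2$, then $i+1\leq n-1$, so the norm of $P$ to $F_{i+1,v}$ is zero. Thus $P\in E^\epsilon(F_{n,v})$, where $\epsilon$ is the sign of $(-1)^n$, and $\Sel_p(E_n/F)$ embeds into $\Sel^\epsilon(E/F_\infty)[p]$.
\end{proof}

\section{Extensions of degree $p$}\label{S:step}

As with the Kobayashi ranks of \cite[\S10]{Kob}, we measure growth one layer at a time. The inequality below is exact in its dependence on the fields, which is what later allows them to vary. Its lower bound is a form of genus theory for Selmer groups (compare \cite{Mat}). Its upper bound uses the idea of Mazur and Rubin \cite{MR} of placing Selmer groups of $E$ and of a twist inside the same cohomology group.

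In this section, $M'/M$ is a cyclic extension of degree $p$ of number fields containing $F$, with $E(M')[p]=0$. Let $\tau$ generate $\Gal(M'/M)$, let $R=\Res_{M'/M}E$, and let $B$ be the kernel of the norm map $R\to E$. For each finite place $w$ of $M$, choose $w'\mid w$ in $M'$ and put $D_w=D(E,M'_{w'}/M_w)$. This group is killed by $p$, and it is zero for almost all $w$. Define
\[
h(M'/M)=\sum_w\dim D_w,\qquad s(M'/M)=\dim\Sel_p(B/M).
\]

\begin{proposition}\label{prop:step}
Write $h=h(M'/M)$ and $s=s(M'/M)$.
\begin{itemize}
\item[(a)] We have $\corank_{\Zp}\Sel_{p^\infty}(E/M')\leq\corank_{\Zp}\Sel_{p^\infty}(E/M)+s$.
\item[(b)] For every $j\geq1$,
\[
h\leq\ell\big(\Sel_{p^j}(E/M')\big)-\ell\big(\Sel_{p^{j-1}}(E/M)\big)\leq h+(j+1)s.
\]
\end{itemize}
\end{proposition}

\begin{proof}
Since $B(M)[p]\subset E(M')[p]=0$, the group $\Sel_{p^\infty}(B/M)$ has corank at most $s$, and $\ell(\Sel_{p^j}(B/M))\leq js$. Part (a) follows because $R$ is isogenous to $E\times B$.

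For (b), let $\cT_j$ be the group of $\tau$-invariants in $\Sel_{p^j}(E/M')=\Sel_{p^j}(R/M)$. The endomorphism $\tau-1$ of $R$ factors through $B$, so $(\tau-1)\Sel_{p^j}(E/M')$ is a subquotient of $\Sel_{p^j}(B/M)$. Hence
\begin{equation}\label{eq:inv}
\ell(\cT_j)\leq\ell\big(\Sel_{p^j}(E/M')\big)\leq\ell(\cT_j)+js.
\end{equation}
Let $\cK_{j,w}\subset H^1(M_w,E[p^j])$ be the image of the Kummer map, and let $\cU_{j,w}\subset H^1(M_w,E[p^j])$ be the inverse image of $D_w$. Then $\cU_{j,w}/\cK_{j,w}\cong D_w$. As $E(M')[p]=0$, restriction identifies $\cT_j$ with the subgroup of $H^1(M,E[p^j])$ defined by the local conditions $\cU_{j,w}$.

We first bound $\ell(\cT_j)$ from below. Let $\cT_j^\perp$ be the subgroup defined by the orthogonal complements $\cU_{j,w}^\perp$ under the local Tate pairings. The Greenberg--Wiles formula \cite[Theorem~8.7.9]{NSW} for the self-dual module $E[p^j]$ reads
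\[
\frac{|\cT_j|}{|\cT_j^\perp|}=\prod_w\frac{|\cU_{j,w}|}{|H^0(M_w,E[p^j])|},
\]
where $w$ runs over all places. For the self-orthogonal conditions $\cK_{j,w}$, the corresponding product equals $1$. Dividing gives $\ell(\cT_j)=\ell(\cT_j^\perp)+h$. From $p\,\cU_{j,w}\subset\cK_{j,w}$ we get $p\,\cK_{j,w}\subset\cU_{j,w}^\perp$. The inclusion $E[p^{j-1}]\subset E[p^j]$ maps $\cK_{j-1,w}$ onto $p\,\cK_{j,w}$, and it is injective on $H^1(M,-)$. It therefore embeds $\Sel_{p^{j-1}}(E/M)$ into $\cT_j^\perp$. With \eqref{eq:inv}, this proves the lower bound in (b).

For the upper bound, view all the groups $\cT_j$ inside $H^1(M,E[p^\infty])$. Multiplication by $p$ maps $\cT_j$ into $\Sel_{p^{j-1}}(E/M)$ with kernel $\cT_1$. By \eqref{eq:inv}, it remains to prove that $\dim\cT_1\leq h+s$.

The ring $\ZZ[\zeta_p]$ acts on $B$ through $\tau$. Put $\pi=\tau-1$. The kernel of $\pi$ on $R$ is the diagonal copy of $E$, so $B[\pi]=E[p]$. Thus $\Sel_\pi(B/M)$ is the subgroup of $H^1(M,E[p])$ defined by the local conditions
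\[
\cV_w=\ker\big(H^1(M_w,E[p])\to H^1(M_w,B)\big)\cong B(M_w)/\pi B(M_w).
\]
By Shapiro's lemma, $\cU_{1,w}$ is the kernel of $H^1(M_w,E[p])\to H^1(M_w,R)$. Hence $\cV_w\subset\cU_{1,w}$. By Lemma~\ref{lem:index}, $\dim\cV_w$ is $\dim E(M_w)[p]+[M_w:\Qp]$ if $w\mid p$, and is $\dim E(M_w)[p]$ otherwise. In both cases it equals $\dim\cK_{1,w}$. Therefore $\dim\cU_{1,w}/\cV_w=\dim D_w$, and so $\dim\cT_1\leq\dim\Sel_\pi(B/M)+h$. Finally, $\Sel_\pi(B/M)$ embeds into $\Sel_p(B/M)$ because $B(M)[p]=0$.
\end{proof}

\section{Local analysis via ramification groups}\label{S:local}

Throughout this section we fix a prime $v\mid p$ of $F$. We write $K=F_v$ and $K_n=F_{n,v}$, and we let $e$ be the ramification index of $K/\Qp$. By (H1) we may identify $\Gal(K_n/K)$ with $\Gamma/\Gamma_n$. We use the standard properties of ramification groups in \cite[Chapter~IV]{SerreLF}.

\subsection{Ramification}\label{S:ram}

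Since $K_n/K$ is cyclic and totally ramified of degree $p^n$, there are numbers $-1=c_0<c_1<c_2<\cdots$ such that
\[
\Gal(K_n/K)^t=\Gamma_i/\Gamma_n\qquad\text{for }c_i<t\leq c_{i+1},\quad 0\leq i\leq n.
\]
We have $c_{i+1}=c_i+e$ for all large $i$. Indeed, by local class field theory the ramification groups are the images of the higher unit groups $U^t$, and $(U^t)^p=U^{t+e}$ for integers $t>e/(p-1)$ (see \cite[\S3.1]{Tate}). We choose $m_0\geq1$ so that $c_{i+1}=c_i+e$ for all $i\geq m_0$ and all $v\mid p$.

For the rest of the section, we fix integers $m\geq m_0$ and $k\geq1$, and we put $n=m+k$. We also fix a finite Galois $p$-extension $K'/K$ satisfying
\begin{equation}\label{eq:level}
K_m\subset K'\qquad\text{and}\qquad\Gal(K'/K)^t=1\quad\text{for }t>c_m.
\end{equation}
The completions of a balanced field of level $m$ have these properties, and so does $K_m$ itself. Write $K'_i=K'K_i$.

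\begin{lemma}\label{lem:ram}
\begin{itemize}
\item[(a)] The extension $K'_n/K'$ is totally ramified, with Galois group $\Gamma_m/\Gamma_n$.
\item[(b)] If $0\leq i<k$, $\sigma\in\Gal(K'_n/K'_{m+i})$ and $x\in K'_n$, then
\[
\ord_p(\sigma x-x)\geq\ord_p(x)+\frac{p^{i+1}-1}{(p-1)p^k}.
\]
\item[(c)] The different of $K'_n/K_n$ has valuation $O(p^{-k})$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\cG=\Gal(K'_n/K)$, which is a subgroup of $\Gal(K'/K)\times\Gal(K_n/K)$. The upper numbering is compatible with quotients. So for $t>c_m$, the group $\cG^t$ fixes $K'$ and maps isomorphically onto $\Gal(K_n/K)^t$. Taking $t=c_{m+1}$ proves (a). We also obtain
\[
\cG^t=\Gal(K'_n/K'_{m+i})\qquad\text{for }c_{m+i}<t\leq c_{m+i+1},\quad 0\leq i<k.
\]
This group has order $p^{k-i}$, and the interval has length $e$.

An element $\sigma$ as in (b) thus lies in the lower ramification group $\cG_r$, where $r=\int_0^{c_{m+i+1}}[\cG^0:\cG^t]\,dt$. The ramification index of $K'_n/\Qp$ is $e|\cG^0|$. Hence, for $x\neq0$,
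\[
\ord_p\Big(\frac{\sigma x}{x}-1\Big)\geq\frac{r}{e|\cG^0|}=\frac1e\int_0^{c_{m+i+1}}\frac{dt}{|\cG^t|}\geq\sum_{l=0}^ip^{l-k},
\]
which is (b).

The different of $K'_n/K$ has valuation $\frac1e\int_{-1}^\infty(1-|\cG^t|^{-1})\,dt$, and there is a similar formula for $K_n/K$. The two integrands agree for $t>c_m$. On subtracting, we see that the valuation in (c) is at most
\[
\frac1e\int_{-1}^{c_m}\frac{dt}{|\Gal(K_n/K)^t|}=\frac1e\sum_{i=0}^{m-1}(c_{i+1}-c_i)p^{i-n}=O(p^{m-n}).\qedhere
\]
\end{proof}

\subsection{Norms on the formal group}

Let $\hE$ be the formal group of $E$ over $K$, and let $\eta\in\{1,2\}$ be its height. For a finite extension $M/K$, we identify $\hE(M)$ with the maximal ideal of $M$ and filter it by valuation. We write $x\sim y$ if $\ord_p(x-y)>\ord_p(y)$. The difference of $x$ and $y$ in $\hE(M)$ has the same valuation as $x-y$, so Lemma~\ref{lem:ram}(b) also applies to the operator $\sigma-1$ on $\hE(K'_n)$. Put
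\[
\theta=\frac{p^{\eta-1}-1}{p^\eta-1}=
\begin{cases}1/(p+1)&\text{if }v\in\Sss,\\0&\text{otherwise.}\end{cases}
\]

The points of $\hE[p]$ of valuation at least a given number form a Galois-stable subgroup. The module $\hE[p]$ is irreducible, by (H2) if $\eta=2$ and trivially if $\eta=1$. Hence all its non-zero points have valuation $1/(p^\eta-1)$, and the Newton polygon of $[p](x)$ is a single segment from $(1,1)$ to $(p^\eta,0)$. There is therefore a unit $u$ of $K$ such that
\begin{equation}\label{eq:mult}
[p](x)\sim ux^{p^\eta}\ \text{ if }\ord_p(x)<\frac1{p^\eta-1},\qquad
[p](x)\sim px\ \text{ if }\ord_p(x)>\frac1{p^\eta-1}.
\end{equation}
By successive approximation, the second relation gives
\begin{equation}\label{eq:divisible}
[p]\hE(M)\supset\Big\{z\in\hE(M):\ord_p(z)>\frac{p^\eta}{p^\eta-1}\Big\}.
\end{equation}

The next lemma is a quantitative version of an argument of Coates and Greenberg \cite{CG}.

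\begin{lemma}\label{lem:almost}
We have $\ell\big(E(K_n)/\Nm_{K'_n/K_n}E(K'_n)\big)=O(p^m)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:ram}(c), there is an integral element $y\in K'_n$ whose trace $t=\Tr_{K'_n/K_n}(y)$ has valuation $\delta=O(p^{-k})$. Let $z\in\hE(K_n)$ satisfy $\ord_p(z)>2\delta$, and put $x=zy/t\in\hE(K'_n)$. The norm of $x$ in the formal group differs from $\Tr(x)=z$ by an element of valuation at least $2\ord_p(x)\geq2\ord_p(z)-2\delta>\ord_p(z)$. By successive approximation, every such $z$ is a norm. These $z$ form a subgroup of $\hE(K_n)$ whose quotient has length at most $2\delta[K_n:\Qp]=O(p^m)$. The group $E(K_n)/\hE(K_n)$ does not depend on $n$, since $K_n/K$ is totally ramified.
\end{proof}

We now turn to the top step of the cyclotomic tower over $K'$. Calculations of this kind go back to Hazewinkel \cite{Haz}.

\begin{lemma}\label{lem:upper}
We have $\dim D(E,K'_n/K'_{n-1})\leq(\theta p^k+3)[K':\Qp]$.
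\end{lemma}

\begin{proof}
Write $\Nm$ for the norm from $K'_n$ to $K'_{n-1}$, and let $\sigma$ generate the Galois group of this extension. By \eqref{eq:duality}, we must bound $\dim E(K'_{n-1})/\Nm E(K'_n)$. The extension is totally ramified, so $\Nm$ induces multiplication by $p$ on the points of the reduced curve. The cokernel there has dimension at most $1$. It remains to treat the formal group.

Let $e'$ and $f'$ be the ramification index and the residue degree of $K'_n/\Qp$. Then $e'f'=p^k[K':\Qp]$ and $f'\leq[K':\Qp]$. The graded pieces of $\hE(K'_{n-1})$ have dimension $f'$, and they occur at the positive multiples of $p/e'$. The norm group contains $[p]\hE(K'_{n-1})$. By \eqref{eq:divisible}, only the pieces of valuation at most $p^\eta/(p^\eta-1)$ can contribute to the cokernel, and there are at most $e'p^{\eta-1}/(p^\eta-1)$ of them.

There is a polynomial $g$ with integer coefficients such that
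\[
1+\sigma+\cdots+\sigma^{p-1}=p\big(1+(\sigma-1)g(\sigma)\big)+(\sigma-1)^{p-1}.
\]
Let $x\in\hE(K'_n)$ have valuation $\nu<(1-p^{-k})/(p^\eta-1)$. Lemma~\ref{lem:ram}(b) with $i=k-1$ shows that $(1+(\sigma-1)g(\sigma))x\sim x$, and that $(\sigma-1)^{p-1}x$ has valuation at least $\nu+1-p^{-k}>p^\eta\nu$. By \eqref{eq:mult}, it follows that $\Nm(x)\sim ux^{p^\eta}$. The two fields have the same finite residue field, so the norm group covers the whole graded piece of valuation $p^\eta\nu$. There are at least $e'(1-p^{-k})/(p^\eta-1)-1$ possible values of $\nu$. Therefore
\[
\dim\hE(K'_{n-1})/\Nm\hE(K'_n)\leq f'\left(\frac{e'(p^{\eta-1}-1+p^{-k})}{p^\eta-1}+1\right)\leq(\theta p^k+2)[K':\Qp].\qedhere
\]
\end{proof}

\subsection{Norms on the twists}

Define
\[
a=\max\big(0,\lfloor\theta p^k\rfloor-k\big),\qquad\alpha=p^ma.
\]
Then $a\geq\theta p^k-k-1$ and $\alpha\leq\phi(p^n)$.

The algebra $K'\otimes_KK_n$ is a product of $p^m$ copies of $K'_n$. Hence $R_n(K')\cong E(K'_n)^{p^m}$, and $\Gamma_m$ acts on each factor through $\Gal(K'_n/K')$.

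\begin{lemma}\label{lem:divide}
We have $\omega_{n-1}R_n(K')\subset X^\alpha E_n(K')$.
\end{lemma}

\begin{proof}
There is nothing to prove if $a=0$. So we suppose that $a>0$, in which case $v\in\Sss$. Put $b=p^k-a$. Then $p^{k+1}/(p+1)+k\leq b<p^k$. Write $b=\sum_{i=0}^{k-1}b_ip^i$ with $0\leq b_i\leq p-1$. By Lemma~\ref{lem:ram}(b), the operator $\prod_i\omega_{m+i}^{b_i}$ raises valuations on $\hE(K'_n)$ by at least
\[
\sum_{i=0}^{k-1}b_i\,\frac{p^{i+1}-1}{(p-1)p^k}\geq\frac{pb-(p-1)k}{(p-1)p^k}>\frac{p^2}{p^2-1}.
\]
By \eqref{eq:divisible}, it kills $\hE(K'_n)/p$. This group equals $E(K'_n)/p$, because the reduction is supersingular. Modulo $p$, the operator is congruent to $X^{p^mb}=X^{p^n-\alpha}$. Thus
\begin{equation}\label{eq:kill}
X^{p^n-\alpha}R_n(K')\subset pR_n(K').
\end{equation}

We have $R_n[p]\cong E[p]\otimes\Fp[X]/(X^{p^n})$. Put $Q=R_n[p]/X^\alpha R_n[p]$. Multiplication by $X^{p^n-\alpha}$ factors as
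\[
R_n[p]\twoheadrightarrow Q\hookrightarrow R_n[p].
\]
The cokernel of the second map is a successive extension of copies of $E[p]$. By Lemma~\ref{lem:torsion} it has no non-zero $G_{K'}$-invariants, so $H^1(K',Q)\to H^1(K',R_n[p])$ is injective. By \eqref{eq:kill}, the Kummer class of any $P\in R_n(K')$ therefore maps to zero in $H^1(K',Q)$. Applying $\omega_{n-1}:R_n\to E_n$, we find that the Kummer class of $P'=\omega_{n-1}P$ maps to zero in $H^1(K',E_n[p]/X^\alpha E_n[p])$.

Since $\alpha\leq\phi(p^n)$, we may write $p=X^\alpha\beta$ in $\ZZ[\zeta_{p^n}]$. The map $\beta:E_n[p]\to E_n[X^\alpha]$ factors through $E_n[p]/X^\alpha E_n[p]$. It carries the Kummer class of $P'$ for the isogeny $p$ to the Kummer class of $P'$ for the isogeny $X^\alpha$. The latter class is therefore zero, which means that $P'\in X^\alpha E_n(K')$.
\end{proof}

\begin{proposition}\label{prop:local}
We have
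\[
(\theta p^k-k-1)[K':\Qp]\leq\dim D(E,K'_n/K'_{n-1})\leq(\theta p^k+3)[K':\Qp].
\]
\end{proposition}

\begin{proof}
The upper bound is Lemma~\ref{lem:upper}. For the lower bound, observe that
\[
E_n(K')/\omega_{n-1}R_n(K')=H^1\big(\Gamma_{n-1}/\Gamma_n,R_n(K')\big)\cong D(E,K'_n/K'_{n-1})^{p^m}.
\]
By Lemma~\ref{lem:divide}, this group surjects onto $E_n(K')/X^\alpha E_n(K')$. By Lemma~\ref{lem:index}, the latter has length at least $p^ma[K':\Qp]$.
\end{proof}

We come to the key estimate. In the supersingular case $\omega_{n-1}E(K_n)$ has very large index in $E_n(K)$, so Lemma~\ref{lem:almost} alone says little about the norms in $E_n(K)$. However, Lemma~\ref{lem:divide} lets us divide by $X^\alpha$ before taking the norm, and Lemma~\ref{lem:upper} shows that this recovers almost all of the index.

\begin{proposition}\label{prop:control}
We have $\ell\big(D(E_n,K'/K)\big)=O(kp^m)$.
\end{proposition}

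\begin{proof}
Let $I=\Nm_{K'/K}E_n(K')$, which is a $\ZZ[\zeta_{p^n}]$-submodule of $p$-power index in $E_n(K)$. By \eqref{eq:duality} and \eqref{eq:selfdual}, we must bound $\ell(E_n(K)/I)$.

The image of $\Nm_{K'/K}:R_n(K')\to R_n(K)=E(K_n)$ is $J=\Nm_{K'_n/K_n}E(K'_n)$. Norms commute with morphisms defined over $K$, so Lemma~\ref{lem:divide} gives $\omega_{n-1}J\subset X^\alpha I$. Hence
\[
\ell\big(E_n(K)/X^\alpha I\big)\leq\ell\big(E_n(K)/\omega_{n-1}E(K_n)\big)+\ell\big(E(K_n)/J\big).
\]
The first group on the right is $D(E,K_n/K_{n-1})$. Lemma~\ref{lem:upper}, applied with $K_m$ in place of $K'$, bounds its length by $(\theta p^k+3)p^m[K:\Qp]$. The second term is $O(p^m)$ by Lemma~\ref{lem:almost}. On the other hand, $\ell(I/X^\alpha I)\geq ap^m[K:\Qp]$ by Lemma~\ref{lem:index}. Subtracting, we obtain
\[
\ell\big(E_n(K)/I\big)\leq(\theta p^k-a+3)\,p^m[K:\Qp]+O(p^m)=O(kp^m).\qedhere
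\]
\end{proof}

\section{Proofs of the main results}\label{S:proofs}

Let $L$ be balanced of level $m$, and put $\Delta=\Gal(L/F)$. By Lemma~\ref{lem:ram}(a), $L_k/L$ is cyclic of degree $p^k$ and is totally ramified at every prime above $p$. By Lemma~\ref{lem:torsion}, $E(L_k)[p]=0$. The results of \S\ref{S:step} therefore apply to $L_k/L_{k-1}$ for each $k\geq1$. We write
\[
h_k=h(L_k/L_{k-1}),\qquad s_k=s(L_k/L_{k-1}).
\]
For a finite place $v$ of $F$, let $g_v<\infty$ be the number of places of $F_\infty$ above $v$.

\begin{proposition}\label{prop:h}
For $k\geq1$, we have $h_k=\dfrac{\dss}{p+1}[L_k:F]+O(k[L:F])$.
\end{proposition}

\begin{proof}
Let $v\mid p$. The places of $L_{k-1}$ above $v$ correspond bijectively to the places $w$ of $L$ above $v$, and each $L_w$ satisfies \eqref{eq:level}. Moreover $\sum_{w\mid v}[L_w:\Qp]=[L:F][F_v:\Qp]$. By Proposition~\ref{prop:local}, the places above $p$ contribute the stated main term, with an error of $O(k[L:F])$.

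The places not above $\Sigma$ contribute nothing. If $v\in\Sigma$ is finite and prime to $p$, then $L_{k-1}$ has at most $g_v[L:F_m]$ places $w$ above $v$. By \eqref{eq:duality}, each of them contributes at most $\dim E(L_{k-1,w})/p\leq2$.
\end{proof}

We shall use twice the following consequence of Nakayama's lemma, applied to the dual module: since $\Delta$ is a $p$-group, every finite $\Fp[\Delta]$-module $V$ satisfies
\begin{equation}\label{eq:nakayama}
\dim V\leq|\Delta|\cdot\dim V^\Delta .
\end{equation}

\begin{proposition}\label{prop:s}
Assume \textup{(H3)}. For $k\geq1$, we have $s_k=O(k[L:F])$.
\end{proposition}

\begin{proof}
Put $n=m+k$, and let $B$ be the kernel of the norm map $\Res_{L_k/L_{k-1}}E\to E$. The algebras $L\otimes_FF_n$ and $L\otimes_FF_{n-1}$ are, compatibly, products of $p^m$ copies of $L_k$ and of $L_{k-1}$. Hence $E_n$ becomes isomorphic over $L$ to $(\Res_{L_{k-1}/L}B)^{p^m}$, and
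\begin{equation}\label{eq:copies}
\dim\Sel_p(E_n/L)=p^ms_k.
\end{equation}

As $E_n(L)[p]=0$, restriction identifies $H^1(F,E_n[p])$ with $H^1(L,E_n[p])^\Delta$. Choosing a place $w$ of $L$ above each finite place $v$ of $F$, we obtain an exact sequence
\[
0\to\Sel_p(E_n/F)\to\Sel_p(E_n/L)^\Delta\to\bigoplus_vD(E_n,L_w/F_v)[p].
\]
The first group has dimension $O(1)$ by (H3). The terms with $v\notin\Sigma$ vanish. If $v\in\Sigma$ is prime to $p$, then by \eqref{eq:duality} and \eqref{eq:selfdual} the term at $v$ has dimension at most
\[
\dim E_n(F_v)/p=\dim E_n(F_v)[p]\leq\dim E(F_v\otimes_FF_n)[p]\leq2g_v.
\]
If $v\mid p$, it has dimension $O(kp^m)$ by Proposition~\ref{prop:control}. Thus $\dim\Sel_p(E_n/L)^\Delta=O(kp^m)$. By \eqref{eq:nakayama}, $\dim\Sel_p(E_n/L)=O(kp^m[L:F])$. The factor $p^m$ cancels against the one in \eqref{eq:copies}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
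Put $\rho_k=\corank_{\Zp}\Sel_{p^\infty}(E/L_k)$. The inequality $\rank_\ZZ E(L_k)\leq\rho_k$ comes from the Kummer sequence. Let $F_\Sigma$ be the maximal extension of $F$ unramified outside $\Sigma$. The group $\Sel_p(E/L)$ lies in $H^1(F_\Sigma/L,E[p])$, whose $\Delta$-invariants form the fixed finite group $H^1(F_\Sigma/F,E[p])$. So $\rho_0=O([L:F])$ by \eqref{eq:nakayama}. Propositions~\ref{prop:step}(a) and \ref{prop:s} now give
\[
\rho_k\leq\rho_0+s_1+\cdots+s_k=O(k^2[L:F]).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
For $0\leq i<j$, apply Proposition~\ref{prop:step}(b) to the extension $L_{k-i}/L_{k-i-1}$, with $j-i$ in place of $j$. Adding the resulting inequalities gives
\[
0\leq\ell\big(\Sel_{p^j}(E/L_k)\big)-\sum_{i=0}^{j-1}h_{k-i}\leq\sum_{i=0}^{j-1}(j-i+1)s_{k-i}.
\]
The right-hand side is $O(k^3[L:F])$ by Proposition~\ref{prop:s}. By Proposition~\ref{prop:h},
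\[
\sum_{i=0}^{j-1}h_{k-i}=\frac{\dss[L_k:F]}{p+1}\sum_{i=0}^{j-1}p^{-i}+O(k^2[L:F])
=\frac{p-p^{1-j}}{p^2-1}\,\dss[L_k:F]+O(k^2[L:F]).
\]
This proves the required estimate with $\Sel_{p^j}(E/L_k)$ in place of $\Sha(E/L_k)[p^j]$.

Let $W$ be the quotient of $\Sha(E/L_k)[p^\infty]$ by its maximal divisible subgroup. Then $W$ is finite and $\Sel_{p^\infty}(E/L_k)\cong(\Qp/\Zp)^{\rho_k}\oplus W$. Since $E(L_k)[p]=0$, we have
\[
\ell\big(\Sel_{p^j}(E/L_k)\big)=\ell\big(\Sha(E/L_k)[p^j]\big)+j\rank_\ZZ E(L_k)=\ell(W[p^j])+j\rho_k.
\]
By Theorem~\ref{thm:A}, both correction terms are $O(k^3[L:F])$. This gives the first two assertions. The last one follows on taking $j=k$, because $p^{1-k}[L_k:F]=p[L:F]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Let $v\mid p$, let $e$ be the ramification index of $F_v/\Qp$, and let $I\subset G$ be an inertia group at $v$. It is a $p$-adic Lie group, of positive dimension by (H1). Choose an open normal uniform subgroup $U$ of $I$. Sen's theorem \cite{Sen} states that there is a constant $c$ such that the upper ramification groups of $I$ satisfy
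\[
I^{ne+c}\subset U^{p^n}\subset I^{ne-c}\qquad\text{for all }n\geq0.
\]
As $U^{p^n}\subset G^{p^n}$, the group $G_{F_v}^t$ acts trivially on $\cF_n$ for $t\geq ne+c$. The breaks $c_m$ of \S\ref{S:ram} increase by $e$ at each step once $m\geq m_0$. Hence there is an integer $\kappa\geq m_0$ such that $c_{n+\kappa}\geq ne+c$ for all $n\geq0$ and all $v\mid p$. It follows that $L=\cF_nF_{n+\kappa}$ is balanced of level $n+\kappa$ for every $n\geq0$.

For $r>\kappa$ we have $M=\cF_nF_{n+r}=L_k$ with $k=r-\kappa$. Theorem~\ref{thm:A} and the case $j=1$ of Theorem~\ref{thm:B} give
\[
\frac{\rank_\ZZ E(M)}{[M:F]}\leq\frac{Ck^2}{p^k},\qquad
\left|\frac{\dim\Sha(E/M)[p]}{[M:F]}-\frac{\dss}{p+1}\right|\leq\frac{Ck^3}{p^k}.
\]
Both bounds are independent of $n$ and tend to $0$ as $r\to\infty$. The final assertion follows because $\dss>0$ and, for fixed $r$, $[M:F]\asymp[G:G^{p^n}]\asymp p^{n\dim G}$.
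\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
Discard $2$, $3$ and the primes that ramify in $F$. For the remaining supersingular primes $p$, hypotheses (H1) and (H2) hold. Moreover, the twist $E^\chi$ by each character $\chi$ of $\Gal(F/\QQ)$ is an elliptic curve over $\QQ$ with good supersingular reduction at $p$.

For an elliptic curve over $\QQ$ and a supersingular prime $p\geq5$, both groups $\Sel^\pm$ over $\QQ_\infty$ are cotorsion \cite[Theorem~1.2]{Kob}. For a fixed curve, both $\mu$-invariants vanish for all but finitely many such $p$ \cite[Theorem~1.2]{GZ}. Apply this to the finitely many curves $E^\chi$. By Proposition~\ref{prop:signed}, after discarding finitely many more primes, the groups $\Sel_p((E^\chi)_n/\QQ)$ have bounded dimension for every $\chi$. Since $p$ is odd and $F_n=F\otimes_\QQ\QQ_n$, decomposing under $\Gal(F/\QQ)$ gives
\[
\Sel_p(E_n/F)\cong\bigoplus_\chi\Sel_p\big((E^\chi)_n/\QQ\big).
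\]
Thus (H3) holds. None of the three hypotheses involves $\Sigma$, so the theorem follows.
\end{proof}

\begin{thebibliography}{NSW08}

\bibitem[CG96]{CG} J.~Coates and R.~Greenberg, \emph{Kummer theory for abelian varieties over local fields}, Invent. Math. \textbf{124} (1996), 129--174.

\bibitem[CH01]{CH} J.~Coates and S.~Howson, \emph{Euler characteristics and elliptic curves II}, J. Math. Soc. Japan \textbf{53} (2001), 175--235.

\bibitem[DD15]{DD} T.~Dokchitser and V.~Dokchitser, \emph{Growth of $\Sha$ in towers for isogenous curves}, Compos. Math. \textbf{151} (2015), 1981--2005.

\bibitem[GZ26]{GZ} H.~Geng and S.~Zhai, \emph{On Greenberg's conjecture for elliptic curves}, preprint (2026), arXiv:2612.29268.

\bibitem[Har00]{Har} M.~Harris, \emph{Correction to ``$p$-adic representations arising from descent on abelian varieties''}, Compositio Math. \textbf{121} (2000), 105--108.

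\bibitem[Haz74]{Haz} M.~Hazewinkel, \emph{On norm maps for one dimensional formal groups I: the cyclotomic $\Gamma$-extension}, J. Algebra \textbf{32} (1974), 89--108.

\bibitem[HL19]{HL} P.-C.~Hung and M.~F.~Lim, \emph{On the growth of Mordell--Weil ranks in $p$-adic Lie extensions}, arXiv:1902.01068.

\bibitem[IP06]{IP} A.~Iovita and R.~Pollack, \emph{Iwasawa theory of elliptic curves at supersingular primes over $\Zp$-extensions of number fields}, J. Reine Angew. Math. \textbf{598} (2006), 71--103.

\bibitem[KO18]{KO} T.~Kitajima and R.~Otsuki, \emph{On the plus and the minus Selmer groups for elliptic curves at supersingular primes}, Tokyo J. Math. \textbf{41} (2018), 273--303.

\bibitem[Kob03]{Kob} S.~Kobayashi, \emph{Iwasawa theory for elliptic curves at supersingular primes}, Invent. Math. \textbf{152} (2003), 1--36.

\bibitem[Kur02]{Kur} M.~Kurihara, \emph{On the Tate Shafarevich groups over cyclotomic fields of an elliptic curve with supersingular reduction I}, Invent. Math. \textbf{149} (2002), 195--224.

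\bibitem[LL19]{LL} A.~Lei and M.~F.~Lim, \emph{Mordell--Weil ranks and Tate--Shafarevich groups of elliptic curves with mixed-reduction type over cyclotomic extensions}, arXiv preprint (2019).

\bibitem[LS20]{LS} A.~Lei and F.~Sprung, \emph{Ranks of elliptic curves over $\Zp^2$-extensions}, Israel J. Math. \textbf{236} (2020), 183--206.

\bibitem[LZ12]{LZ} A.~Lei and S.~L.~Zerbes, \emph{Signed Selmer groups over $p$-adic Lie extensions}, J. Th\'eor. Nombres Bordeaux \textbf{24} (2012), 377--403.

\bibitem[Mat09]{Mat} K.~Matsuno, \emph{Elliptic curves with large Tate--Shafarevich groups over a number field}, Math. Res. Lett. \textbf{16} (2009), 449--461.

\bibitem[MR07]{MR} B.~Mazur and K.~Rubin, \emph{Finding large Selmer rank via an arithmetic theory of local constants}, Ann. of Math. (2) \textbf{166} (2007), 579--612.

\bibitem[MRS07]{MRS} B.~Mazur, K.~Rubin and A.~Silverberg, \emph{Twisting commutative algebraic groups}, J. Algebra \textbf{314} (2007), 419--438.

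\bibitem[Mil06]{Mil} J.~S.~Milne, \emph{Arithmetic duality theorems}, 2nd ed., BookSurge, 2006.

\bibitem[NSW08]{NSW} J.~Neukirch, A.~Schmidt and K.~Wingberg, \emph{Cohomology of number fields}, 2nd ed., Springer, 2008.

\bibitem[PR03]{PR} B.~Perrin-Riou, \emph{Arithm\'etique des courbes elliptiques \`a r\'eduction supersinguli\`ere en $p$}, Experiment. Math. \textbf{12} (2003), 155--186.

\bibitem[Sen72]{Sen} S.~Sen, \emph{Ramification in $p$-adic Lie extensions}, Invent. Math. \textbf{17} (1972), 44--50.

\bibitem[Ser72]{Serre72} J.-P.~Serre, \emph{Propri\'et\'es galoisiennes des points d'ordre fini des courbes elliptiques}, Invent. Math. \textbf{15} (1972), 259--331.

\bibitem[Ser79]{SerreLF} J.-P.~Serre, \emph{Local fields}, Graduate Texts in Mathematics, vol.~67, Springer, 1979.

\bibitem[Spr13]{Spr} F.~Sprung, \emph{The \v{S}afarevi\v{c}--Tate group in cyclotomic $\Zp$-extensions at supersingular primes}, J. Reine Angew. Math. \textbf{681} (2013), 199--218.

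\bibitem[Tat67]{Tate} J.~Tate, \emph{$p$-divisible groups}, Proceedings of a Conference on Local Fields (Driebergen, 1966), Springer, 1967, pp.~158--183.

\end{thebibliography}

\end{document}
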